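# A short proof of the limit theorem for the Lorenz P–P plot

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lando and Legramanti obtained a functional central limit theorem for the empirical Lorenz P–P plot by differentiating, in turn, the quantile map, an inverse map and a composition map. We replace all three steps by one exact identity, which comes from writing a Lorenz curve as an area. The theorem then follows from dominated convergence and the central limit theorem in Hilbert space. No density is needed. We also determine exactly when the original statement holds for bounded supports, and show that finite variances suffice.

## 1. The theorem

All distribution functions below are concentrated on $[0,\infty)$ and have finite means. For such an $H$, write $\mu_H$ for its mean and $H^{-1}$ for its left-continuous quantile function. The values $H^{-1}(0)$ and $H^{-1}(1)\le\infty$ are the endpoints of the support. The unscaled Lorenz curve of $H$ is $L_H(p)=\int_0^pH^{-1}(u)\,du$.

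Let $F,G$ be distribution functions with $G^{-1}(0)>0$. Their *Lorenz P–P plot* is the continuous function $Z:[0,1]\to[0,1]$ defined by
$$L_G(Z(p))=L_F(p)\wedge\mu_G. \tag{1}$$
Put $\nu=\max\{p\in[0,1]:L_F(p)\le\mu_G\}$. Then $Z<1$ on $[0,\nu)$ and $Z=1$ on $(\nu,1]$.

We observe i.i.d. samples $X_1,\dots,X_n\sim F$ and $Y_1,\dots,Y_m\sim G$, where $m=m(n)$. Either the two samples are independent, or $m=n$ and the pairs $(X_i,Y_i)$ are i.i.d. (*matched pairs*). As in [8], we assume
$$r_n=\frac{nm}{n+m}\to\infty,\qquad \frac n{n+m}\to\lambda\in[0,1].$$
Let $F_n,G_n$ be the two empirical distribution functions, and let $Z_n$ be their Lorenz P–P plot.

Let $B_1,B_2$ be jointly Gaussian Brownian bridges with $\mathbb E B_1(u)B_2(v)=C(u,v)-uv$. Here $C(u,v)=uv$ for independent samples, and $C$ is a copula of $(X_1,Y_1)$ for matched pairs. With the convention $t/\infty=0$, define
$$\mathcal Z(p)=\frac{\sqrt{1-\lambda}\int_0^pB_1\,dF^{-1}-\sqrt\lambda\int_0^{Z(p)}B_2\,dG^{-1}}{G^{-1}(Z(p))}.$$

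**Theorem 1.** *Assume that*

- **(A)** *the supports of $F$ and $G$ are intervals, and $c:=G^{-1}(0)>0$;*
- **(M)** *$F$ and $G$ have finite moments of order $2+\epsilon$ for some $\epsilon>0$;*
- **(E)** *$G^{-1}(1)=\infty$ or $\mu_F<\mu_G$.*

*Then, under either sampling scheme,*
$$\sqrt{r_n}\,(Z_n-Z)\rightsquigarrow\mathcal Z\,\mathbf 1_{[0,\nu]}\quad\text{in }C[0,1]. \tag{2}$$

Statement (2) is the main theorem of Lando and Legramanti [8, Theorem 1]. They assume (M), $c>0$, and that $F,G$ are continuously differentiable with strictly positive densities. Their hypotheses imply (A), but they do not list (E).

If "strictly positive" means that the density of $G$ is positive on all of $(c,\infty)$, then (E) is automatic and Theorem 1 contains their theorem. If bounded supports are allowed, their statement needs a correction. Section 4 shows that when (E) fails, (2) is false, except for matched pairs with $X_1=Y_1$ almost surely, where both sides vanish. So on either reading we prove their statement in every case in which it is true.

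## 2. Earlier proofs and what is new

The proof in [8] is the only proof of (2) that I know. It has five parts:

1. A central limit theorem for $(F_n,G_n)$ in a norm combining the uniform and $L^1$ norms, taken from Sun and Beare [9].
2. Kaji's theorem [7] that $H\mapsto H^{-1}$ is Hadamard differentiable as a map into $L^1(0,1)$.
3. Hadamard differentiability of $L_G\mapsto L_G^{-1}$.
4. Hadamard differentiability of composition.
5. A separate assertion that the process is negligible on $(\nu,1]$.

The deepest part is the second. Its sharp form is due to Beare and Kaji [1]. They show that the quantile process can converge in $L^1$ only if the quantile function is locally absolutely continuous. Condition (A) does not imply this, so that route cannot give all of Theorem 1.

There are also one-sample results that avoid Kaji's theorem. Goldie [5] proved functional limit theorems for Lorenz curves and their inverses, for continuous laws with finite variance and, in some cases, a further variation condition. See also Csörgő, Csörgő and Horváth [3]. Gribkova, Wang and Zitikis [6], following work of Csörgő and Zitikis, give a short density-free expansion of an integrated quantile at a fixed level. To derive (2) from such results, one needs a version that is uniform in the level and joint in the two samples. One must then still pass to the composition and treat the endpoint $\nu$.

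**What is new** is identity (6) below. It compares the defining equations (1) for $Z$ and $Z_n$ directly, and it includes the truncation at $\mu_G$. It gives consistency, the linearization and the endpoint behaviour together, so it replaces parts 2–5. Part 1 reduces to a variance computation. The proof uses no limit theorem for quantiles or Lorenz curves, and neither Donsker's theorem nor the Glivenko–Cantelli theorem.

Some of the devices are old. Linearizing an $L$-statistic by a difference quotient on the $x$-axis is the method of Boos [2]. Here it is applied to an implicit equation, with the level and the distribution varying together. The area formula (4) is standard, as is the use of a weighted $L^2$ space to obtain convergence in $L^1$. The sharp $L^1$ theorem, which we do not need, is in [4].

Apart from elementary measure theory, the proof uses two textbook facts.

- **Hilbert space CLT** [11, §1.8]. If $\xi_i$ are i.i.d. centred elements of a separable Hilbert space and $\mathbb E\|\xi_1\|^2<\infty$, then $n^{-1/2}\sum_{i\le n}\xi_i$ converges weakly to the centred Gaussian element with the same covariance.
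- **Extended continuous mapping theorem** [10, Theorem 18.11]. Let $g:D\to D'$ be a continuous map of metric spaces, and let $g_n:D_n\to D'$ with $D_n\subset D$. Suppose that, along any subsequence, $h_n\in D_n$ and $h_n\to h$ imply $g_n(h_n)\to g(h)$. If $W_n\in D_n$ and $W_n\rightsquigarrow W$, then $g_n(W_n)\rightsquigarrow g(W)$.

Section 3 is the whole proof of Theorem 1. Sections 4 and 5 are complements.

## 3. Proof of Theorem 1

Integrals without limits are over $[0,\infty)$ with respect to $dx$, and $L^1=L^1[0,\infty)$.

By (A), for $H\in\{F,G\}$ the map $H^{-1}:[0,1]\to[0,\infty]$ is continuous, and
$$x<H^{-1}(u)\Rightarrow H(x)<u\quad(u>0),\qquad x>H^{-1}(u)\Rightarrow H(x)>u\quad(u<1). \tag{3}$$
Since also $G^{-1}\ge c$, the formula
$$\Lambda(a,b)(p)=\frac{\int_0^{G^{-1}(Z(p))}b(x)\,dx-\int_0^{F^{-1}(p)}a(x)\,dx}{G^{-1}(Z(p))}$$
defines a bounded linear map $\Lambda:L^1\times L^1\to C[0,1]$.

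In the following lemma nothing is random.

**Lemma 2.** *Assume (A) and (E). Let $F_n,G_n$ be any distribution functions whose supports lie in those of $F,G$ respectively, and let $Z_n$ be their Lorenz P–P plot. Suppose that $s_n\to\infty$ and*
$$a_n:=s_n(F_n-F)\to a,\qquad b_n:=s_n(G_n-G)\to b\qquad\text{in }L^1.$$
*Then $\Delta_n:=s_n(Z_n-Z)\to\Lambda(a,b)$ uniformly on $[0,1]$.*

**Proof.** *Step 1: an exact identity.* Computing the area of $\{(x,u):x\ge0,\ H(x)<u\le p\}$ in two ways gives
$$L_H(p)=\int(p-H)_+. \tag{4}$$
For real $u,v$ we have
$$v_+-u_+=(v-u)\,\kappa(u,v),\qquad \kappa(u,v):=\int_0^1\mathbf 1\{(1-t)u+tv\ge0\}\,dt. \tag{5}$$
The function $\kappa$ is nondecreasing in each argument. It equals $1$ if $u,v\ge0$, and $0$ if $u,v<0$.

Fix $n$ and $p$. Put $z=Z(p)$, $z'=Z_n(p)$ and
$$\varphi=\kappa(p-F,\,p-F_n),\qquad \psi=\kappa(z-G,\,z'-G_n).$$
These are nonincreasing functions of $x$ with values in $[0,1]$. By (4) and (5),
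$$L_{F_n}(p)-L_F(p)=-\int\varphi\,(F_n-F),$$
$$L_{G_n}(z')-L_G(z)=(z'-z)\int\psi-\int\psi\,(G_n-G).$$
(If $z'\ne z$, then (4) and (5) show that $\psi$ is integrable. If $z'=z$, read $0\cdot\infty=0$.)

Let $e=L_F(p)-L_G(z)$ and $e'=L_{F_n}(p)-L_{G_n}(z')$. Subtracting the two equations and multiplying by $s_n$ gives
$$\boxed{\ \Delta_n(p)\int\psi+s_n(e'-e)=\int\psi\,b_n-\int\varphi\,a_n.\ } \tag{6}$$

By (1), we have $e,e'\ge0$, with $e=0$ if $z<1$ and $e'=0$ if $z'<1$. So $z'>z$ forces $e'-e\ge0$, and $z'<z$ forces $e'-e\le0$. The two terms on the left of (6) therefore never have opposite signs, and
$$|\Delta_n(p)|\int\psi\le K:=\sup_k\big(\|a_k\|_1+\|b_k\|_1\big). \tag{7}$$
On $[0,c)$ we have $G=G_n=0$, so $\psi=1$ there. Hence $\|\Delta_n\|_\infty\le K/c$. In particular, $Z_n\to Z$ uniformly.

*Step 2: passing to the limit.* Let $p_n$ maximize $|\Delta_n-\Lambda(a,b)|$. Every subsequence has a further subsequence along which $p_n$ converges to some $p$, and $F_n\to F$ and $G_n\to G$ almost everywhere. Since $\Lambda(a,b)$ is continuous, it suffices to prove that $\Delta_n(p_n)\to\Lambda(a,b)(p)$ along such a subsequence.

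Let $\varphi_n,\psi_n$ be the functions of Step 1 at the point $p_n$. Put
$$z=Z(p),\qquad x_*=F^{-1}(p),\qquad y_*=G^{-1}(z).$$
Both $Z(p_n)$ and $Z_n(p_n)$ tend to $z$. So for almost every $x<y_*$ we have $\psi_n(x)=1$ eventually. This follows from (3) if $z>0$, and from $\psi_n=1$ on $[0,c)$ if $z=0$.

*Case $z=1$.* Then $\mu_F\ge\mu_G$, so $y_*=\infty$ by (E). Fatou's lemma gives $\int\psi_n\to\infty$. By (7), $\Delta_n(p_n)\to0=\Lambda(a,b)(p)$.

*Case $z<1$.* By (3), for almost every $x>y_*$ we have $\psi_n(x)=0$ eventually. Since the $\psi_n$ are nonincreasing, they eventually all vanish outside one bounded interval. In the same way, (3) gives $\varphi_n\to\mathbf 1_{[0,x_*)}$ almost everywhere on the support of $F$. Outside that support, $a_n$ and $a$ vanish. Dominated convergence and the $L^1$ convergence of $a_n,b_n$ now give
$$\int\psi_n\to y_*,\qquad\int\psi_nb_n\to\int_0^{y_*}b,\qquad\int\varphi_na_n\to\int_0^{x_*}a. \tag{8}$$
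For large $n$, both $Z(p_n)$ and $Z_n(p_n)$ are less than $1$, so $e=e'=0$ in (6). Dividing (6) by $\int\psi_n$ and using (8) gives $\Delta_n(p_n)\to\Lambda(a,b)(p)$. ∎

**Proof of Theorem 1.** Let $w(x)=(1+x)^{1+\epsilon}$ and $\mathbb H=L^2([0,\infty),w\,dx)$. Since $\int 1/w<\infty$, the Cauchy–Schwarz inequality shows that $\mathbb H$ embeds continuously in $L^1$. The centred random function $\xi_i=\mathbf 1\{X_i\le\cdot\}-F$ satisfies
$$\mathbb E\|\xi_i\|_{\mathbb H}^2=\int F(1-F)\,w\le\int(1-F)\,w\le\mathbb E(1+X_1)^{2+\epsilon}<\infty.$$
The same argument applies to $\eta_i=\mathbf 1\{Y_i\le\cdot\}-G$. The pair $(\xi_1,\eta_1)$ has the same covariance kernel as $(B_1\circ F,B_2\circ G)$, the cross term being $C(F(x),G(y))-F(x)G(y)$.

Apply the Hilbert space CLT to each sample if the samples are independent, and to $(\xi_i,\eta_i)\in\mathbb H^2$ for matched pairs. Since $r_n/n\to1-\lambda$ and $r_n/m\to\lambda$, we obtain
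$$W_n:=\sqrt{r_n}\,(F_n-F,\ G_n-G)\rightsquigarrow W:=\big(\sqrt{1-\lambda}\,B_1\circ F,\ \sqrt\lambda\,B_2\circ G\big)$$
in $\mathbb H^2$, and hence in $L^1\times L^1$.

Almost surely, the observations lie in the supports of $F$ and $G$. Lemma 2, with $s_n=\sqrt{r_n}$, is then exactly the hypothesis of the extended continuous mapping theorem for the maps $g_n:(a_n,b_n)\mapsto\Delta_n$ and $g=\Lambda$. Hence
$$\sqrt{r_n}\,(Z_n-Z)\rightsquigarrow\Lambda(W)\quad\text{in }C[0,1].$$

The substitution $u=F(x)$ gives $\int_0^{F^{-1}(p)}B_1(F(x))\,dx=\int_0^pB_1\,dF^{-1}$, and likewise for $G$. So $\Lambda(W)=-\mathcal Z$, which has the same law as $\mathcal Z$. Finally, (E) makes $\mathcal Z$ vanish wherever $Z=1$, so $\mathcal Z=\mathcal Z\mathbf 1_{[0,\nu]}$. ∎

## 4. What happens when (E) fails

**Proposition 3.** *Assume (A) and (M), and suppose that $d:=G^{-1}(1)<\infty$ and $\mu_F\ge\mu_G$.*

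1. *If $F$ and $G$ are continuous, then (2) holds if and only if the samples are matched pairs with $X_1=Y_1$ almost surely.*
2. *In all cases, the convergence in (2) holds in $C[0,\tau]$ for every $\tau<\nu$, and in $L^q(0,1)$ for every $1\le q<\infty$.*

For example, (2) is false for two independent samples from the uniform law on $[1,2]$.

**Proof.** (1) Here $Z(\nu)=1\ge Z_n(\nu)$. So (2) forces the centred normal variable $\mathcal Z(\nu)$ to be nonpositive, and hence to have variance zero.

Put $U=X_1\wedge F^{-1}(\nu)$. Since $\int_0^{F^{-1}(\nu)}\xi_1=\mathbb EU-U$ and $\int_0^d\eta_1=\mu_G-Y_1$, we have
$$d^2\operatorname{Var}\mathcal Z(\nu)=\begin{cases}(1-\lambda)\operatorname{Var}U+\lambda\operatorname{Var}Y_1&\text{for independent samples},\\[2pt] \tfrac12\operatorname{Var}(U-Y_1)&\text{for matched pairs}.\end{cases}$$
The first expression is positive, because $\nu>0$ and $F,G$ are continuous.

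The second vanishes only if $U-Y_1$ is constant. If $\nu<1$, then $U$ has an atom while $Y_1$ has none, so this requires $\nu=1$. Then $U=X_1$ and $\mu_F=\mu_G$, so $X_1=Y_1$ almost surely. Conversely, in that case $Z_n$ and $Z$ are both the identity and $\mathcal Z=0$, so (2) holds.

(2) The proof of Lemma 2 used (E) only in the case $z=1$. So in the setting of that lemma we still have $\|\Delta_n\|_\infty\le K/c$, and $\Delta_n\to\Lambda(a,b)$ uniformly on $[0,\tau]$.

For $p>\nu$, formula (4) gives $L_{F_n}(p)-\mu_{G_n}\to L_F(p)-\mu_G>0$. Hence $Z_n(p)=1=Z(p)$ eventually. By bounded convergence, $\Delta_n\to\Lambda(a,b)\mathbf 1_{[0,\nu]}$ in $L^q$. Now apply the extended continuous mapping theorem to $W_n\rightsquigarrow W$ as before. ∎

## 5. Finite variances suffice

Because $\varphi$ and $\psi$ are monotone, the same identity works under a weaker moment condition. We use one more textbook result, the bracketing theorem [10, Theorem 19.5]: a class of measurable functions is $P$-Donsker if its $L^2(P)$ bracketing numbers satisfy $\int_0^1\sqrt{\log N_{[\,]}(\delta)}\,d\delta<\infty$.

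**Proposition 4.** *Theorem 1 remains true with (M) replaced by $\mathbb EX_1^2+\mathbb EY_1^2<\infty$. Integrals up to $1$ in the definition of $\mathcal Z$ are then understood as improper integrals.*

**Proof.** For $h\in L^1$ put $Jh(x)=\int_0^xh$, so that $Jh\in C[0,\infty]$. The function $\Lambda(a,b)$ depends only on $(Ja,Jb)$, through a formula that defines a bounded linear map on all of $C[0,\infty]^2$.

A nonincreasing function $\theta:[0,\infty)\to[0,1]$ is an average of indicators of initial intervals, namely $\theta=\int_0^1\mathbf 1\{\theta>u\}\,du$. Therefore
$$\Big|\int\theta h\Big|\le\|Jh\|_\infty. \tag{9}$$
It follows that Lemma 2 holds, with this extension of $\Lambda$, if we assume only that $Ja_n\to\alpha$ and $Jb_n\to\beta$ uniformly. Three points in its proof change.

- By (9), inequality (7) holds with $K=\sup_k(\|Ja_k\|_\infty+\|Jb_k\|_\infty)$.
- Since $J(F_n-F)\to0$ and the $F_n$ are monotone, $F_n(x)\to F(x)$ at every continuity point $x>0$ of $F$. The same holds for $G_n$.
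- For fixed $k$, dominated convergence gives $\int\varphi_na_k\to Ja_k(x_*)$ as before. By (9), $|\int\varphi_n(a_n-a_k)|\le\|Ja_n-Ja_k\|_\infty$. Letting $n\to\infty$ and then $k\to\infty$ gives $\int\varphi_na_n\to\alpha(x_*)$. Likewise $\int\psi_nb_n\to\beta(y_*)$. These two limits replace the last two in (8).

It remains to prove weak convergence of the integrated processes. The process $-\sqrt n\,J(F_n-F)$ is the empirical process indexed by the functions $t\mapsto t\wedge x$, $x\in[0,\infty]$, which increase with $x$. Choose $0=x_0\le\dots\le x_k=\infty$ with $\mathbb E(X_1\wedge x_j)^2=(j/k)\,\mathbb EX_1^2$. Since $(v-u)^2\le v^2-u^2$ for $0\le u\le v$, these points give $k$ brackets of size at most $(\mathbb EX_1^2/k)^{1/2}$. Hence $N_{[\,]}(\delta)=O(\delta^{-2})$, and the same holds for the second sample.

Apply the bracketing theorem to each sample or, for matched pairs, to the union of the two classes. It shows that $JW_n$, with $J$ acting on each coordinate, converges weakly to a centred Gaussian limit. This limit lies in $C[0,\infty]^2$, which is closed in the uniform norm. At finite arguments it has the covariance of $JW$. So $JW$ extends continuously to $\infty$ almost surely and has the law of the limit. The extended continuous mapping theorem now gives (2), as in Section 3. ∎
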